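# LSP Dark Matter at the LHC from Four Leptons

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the cascade $\tilde\chi_4^0\to\tilde\ell_L\to\tilde\chi_2^0\to\tilde\ell_R\to\tilde\chi_1^0$ determines the absolute LSP and slepton masses from its four leptons alone. With exact momenta, six events fix all five masses uniquely with probability one. This holds for unknown lepton ordering, arbitrary cuts and any continuous background. For $N$ events and lepton resolution $\epsilon$ the errors are of order $\epsilon/\sqrt N$, and we bound their coefficients in closed form. At the benchmark of Drees et al., 1000 events with $\epsilon=2\%$ give the LSP mass to 1.9% and the bino annihilation cross section to 2.2%. These figures are of leading order in $\epsilon$ and assume flat acceptance. The end point fit at the same point gives about 7% and 8%. We also reduce the determination of the higgsino component of the LSP to one ratio of dilepton rates, which is independent of the stau and squark sectors.

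## 1 Introduction

If the lightest neutralino is found at a collider, its thermal relic density $\Omega$ can be computed and compared with the observed Dark Matter density. This requires the absolute sparticle mass scale, which is hard to measure when two LSPs escape from every event.

Drees et al. [1] proposed to take the masses from the end points of the cascade $\tilde q_L\to\tilde\chi_2^0\to\tilde\ell_R\to\tilde\chi_1^0$. For a bino LSP, mass errors of 9 to 12% gave a 20% error on $\Omega$. They also pointed out that $\tilde\chi_4^0$ is produced abundantly when $|\mu|\sim M_2$. In that case their fit left the LSP mass uncertain by about 7%.

Later studies [2,3] reached about 10% on $\Omega$ near the benchmark SPS1a. There, end points give the LSP mass to 3–4 GeV with 300 fb$^{-1}$ [4]. Solving both decay chains of an event [5,6] gives $94.1\pm2.8$ GeV for an input of 97.4 GeV, or $76.7\pm1.4$ GeV before bias reduction [5]. These methods rely on jet energies. The methods of [7] use only the two visible particles of a short chain, but work with broad distributions.

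In this paper we use the chain
$$\tilde\chi_4^0\to\ell_1\tilde\ell_L,\qquad \tilde\ell_L\to\ell_2\tilde\chi_2^0,\qquad \tilde\chi_2^0\to\ell_3\tilde\ell_R,\qquad \tilde\ell_R\to\ell_4\tilde\chi_1^0 . \tag{1}$$
The analysis of [1] discards these events by demanding exactly two leptons.

That a four-step chain imposes one relation among the masses per event is the idea of Kawagoe, Nojiri and Polesello [8]. They noted that five events leave a discrete set of solutions, and applied the method to gluino decays with the three lightest masses taken as known. Lester [9] studied a five-mass likelihood numerically. The phase space of four visible particles is also used in [10]. Our contribution is to apply the relation to a purely leptonic chain, to prove that its solution is globally unique, and to derive its precision analytically.

Sec. 2 establishes uniqueness, and Sec. 3 derives the errors. In Sec. 4 we evaluate them at the benchmark of [1] and turn to the composition of the LSP. Sec. 5 discusses the limitations. No simulation was performed; our numbers are evaluations of the formulae given.

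## 2 Sparticle masses from the four-lepton cascade

We assume narrow widths, massless leptons, equal selectron and smuon masses, and independent events. A *spectrum* $\theta$ is a set of masses $m_4>m_L>m_2>m_R>m_1>0$. Let $p_i$ be the momentum of $\ell_i$, let $s_{ij}=2p_i\cdot p_j$, and put
$$d_1=m_4^2-m_L^2,\quad d_2=m_L^2-m_2^2,\quad d_3=m_2^2-m_R^2,\quad d_4=m_R^2-m_1^2 .$$
If $P$ is the $\tilde\chi_2^0$ momentum, the mass shell conditions give
$$b_i\equiv2P\cdot p_i=(d_1-s_{12},\;d_2,\;d_3,\;d_4+s_{34}).$$
Five four-vectors are linearly dependent. With $S=(s_{ij})$ we therefore have the mass relation
$$F_\theta\equiv\tfrac12\det G=0,\qquad G=\begin{pmatrix}S&b\\ b^T&2m_2^2\end{pmatrix}. \tag{2}$$
Explicitly, with $\{i,j,k,l\}=\{1,2,3,4\}$,
$$F_\theta=m_2^2\det S-\sum_ib_i^2s_{jk}s_{jl}s_{kl}-\sum_{i<j}b_ib_js_{kl}\,(s_{ij}s_{kl}-s_{ik}s_{jl}-s_{il}s_{jk}). \tag{3}$$

We say that a spectrum *fits* an event if (2) holds for at least one of the 24 lepton orderings. *Background* means any source of events whose six $s_{ij}$ have a joint probability density. Leptons from two different chains are an example.

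**Result 1.** *Take a finite sample of signal and background events with exact momenta, for any production mechanism and any cuts. With probability one, every wrong spectrum fits at most five events. The true spectrum fits precisely the signal events, each in its true ordering only.*

Six signal events therefore suffice, however large the background. The proof has three steps.

**The polynomial $F_\theta$ is irreducible.** Let $G_I$ be the principal minor of $G$ with the leptons in $I$ removed. As a function of $s_{14}$, $\det G$ is quadratic with leading coefficient
$$-G_{14}=-2s_{23}(d_2d_3-m_2^2s_{23}).$$
By the Desnanot–Jacobi identity its discriminant is $4G_1G_4$.

The factor $G_1$ is nonzero and independent of $s_{13}$. The factor $G_4$ is quadratic in $s_{13}$ with leading coefficient $d_2^2$. By the same identity it has discriminant $4G_{14}G_{34}$, where $G_{34}=2s_{12}(b_1d_2-m_2^2s_{12})$. This is not identically zero, so $G_4$ has simple roots in $s_{13}$. Hence $G_1G_4$ is not a square, and $F_\theta$ has no factor linear in $s_{14}$.

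A factor independent of $s_{14}$ must divide $G_{14}$, and so depends on $s_{23}$ only. It must then divide the coefficient of $s_{13}^2s_{24}^2$ in (3). That coefficient is the constant $m_2^2$, so the factor is constant.

**The polynomial determines the ordering and the masses.** Suppose $F_\theta$ is proportional to $F_{\theta'}$ with permuted leptons. The terms of highest degree in (3) are
$$-s_{12}s_{23}s_{34}\left[(s_{12}+s_{13})(s_{24}+s_{34})-s_{14}s_{23}\right].$$
They contain no masses, and the bracket is an irreducible quadratic form. The permutation must therefore preserve $\{s_{12},s_{23},s_{34}\}$, so it is the identity or the reversal $i\to5-i$. In both cases the constant of proportionality is one.

The coefficient of $s_{12}s_{23}s_{24}s_{34}$ in (3) is $2d_1$, and that of the reversed monomial is $-2d_4$. Reversal would require $d_1=-d_4'$, which is impossible. Finally, the coefficients of $s_{jk}s_{jl}s_{kl}$ and $s_{13}^2s_{24}^2$ are $-d_i^2$ and $m_2^2$. Thus $\theta'=\theta$.

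**Five masses cannot produce six coincidences.** For a signal event, call $s_{12},s_{23},s_{34},s_{13},s_{24}$ its free coordinates. The first three are linear in the cosines of the three polar decay angles. At fixed polar angles, the last two are linear in the cosines of the two relative azimuths. The free coordinates therefore have a joint density, also after cuts. For a background event, take all six invariants as free coordinates.

Let $\mathbb K$ be the countable field generated over $\mathbb Q$ by the true squared masses. A nonzero polynomial vanishes only on a null set, and there are countably many polynomials over $\mathbb K$. With probability one, the free coordinates of all events are therefore algebraically independent over $\mathbb K$.

Suppose $\theta'$ fits an event, other than by being the true spectrum and ordering of a signal event. Then the free coordinates of that event satisfy a nonzero polynomial equation over $\mathbb K'=\mathbb K(\theta')$. For background, this is (2) itself. For signal, it is the resultant in $s_{14}$ of the true and the trial polynomial. The resultant is nonzero because the two are irreducible and not proportional.

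For $\theta'=\theta$ the coefficients lie in $\mathbb K$, so one such event is already a contradiction. For $\theta'\ne\theta$, suppose six events are fitted, with $n$ free coordinates in total. Their transcendence degree over $\mathbb K'$ is at most $n-6$, and that of $\mathbb K'$ over $\mathbb K$ is at most 5. Their transcendence degree over $\mathbb K$ is then at most $n-1$, again a contradiction. This proves Result 1.

## 3 Errors on the masses and on $\Omega$

For a bino annihilating through $\tilde\ell_R$ exchange, away from poles and coannihilation, one has to good accuracy [1]
$$\Omega h^2\propto\frac1{\sigma_{\tilde B}},\qquad \sigma_{\tilde B}=\frac{x(1+x^2)}{m_R^2(1+x)^4},\qquad x=\frac{m_1^2}{m_R^2}. \tag{4}$$

We take lepton directions as exact and the measured momenta as $e^{\epsilon\xi_i}p_i$, with independent standard Gaussian $\xi_i$. For a trial spectrum, the $\chi^2$ of an event is the minimum of $\sum_i\xi_i'^2$ over orderings and over rescalings $e^{-\epsilon\xi_i'}$ that make (2) hold. The fit minimizes
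$$\sum_{\rm events}\min(\chi^2,1/\epsilon) \tag{5}$$
over any compact set of spectra with the true one in its interior.

Put $X_L=m_L^2/m_2^2$ and $X_R=m_R^2/m_2^2$, and define
$$v(X,X')=\frac{9\left[3X^3+104X^2+39X+10+6X'(X^2+6X+1)\right]}{25\,(X-1)^2}, \tag{6}$$
$$B_2=\left[\frac1{v(X_L,X_R)}+\frac1{v(X_R,X_L)}\right]^{-1/2},\qquad B_f=\left[\frac{6(2X_R+X_L+1)}{5X_R}\right]^{1/2},$$
$$B_R=\frac{(1+X_R)B_2+\frac35(1-X_R)\sqrt{3X_R+6X_L+10}}{2X_R},\qquad \zeta=\frac{(1-x)^4}{x(1+x)(1+x^2)} .$$

**Result 2.** *For $N\ge6$ signal events, any cuts and any background, the fit converges to the true spectrum with probability one as $\epsilon\to0$. To leading order in $\epsilon$, and then for large $N$, its covariance is $\epsilon^2J^{-1}/N$, with $J$ the positive definite matrix (12) below. If the acceptance is flat in the five decay angles and lepton charges are summed, the standard deviations in units of $\epsilon/\sqrt N$ obey*
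$$\begin{aligned}
\Delta\ln m_2&\le B_2, &\qquad \Delta\ln m_1&\le\frac{\sqrt{(1+x)^2B_R^2+(1-x)^2B_f^2}}{2x},\\
\Delta\ln m_R&\le B_R, & \Delta\ln\sigma_{\tilde B}&\le\sqrt{(2-\zeta)^2B_R^2+\zeta^2B_f^2}.
\end{aligned} \tag{7}$$

The bounds depend on three mass ratios only. They involve neither the squark masses nor the production spectrum.

### 3.1 The linearized mass relation

The calculation is tractable because the relation separates into two halves in the $\tilde\chi_2^0$ rest frame. Each slepton is attached to an inner lepton ($\ell_2$ or $\ell_3$) and an outer lepton ($\ell_1$ or $\ell_4$). For either half define
$$r=\frac{m_{\tilde\ell}}{m_2},\qquad g=\frac{r^2+1}{2r},\qquad h=\frac{r^2-1}{2r}.$$
The inner lepton has energy $E=m_2|r^2-1|/2$ in the $\tilde\chi_2^0$ frame. The outer lepton has energy $f_L=d_1/2m_L$ or $f_R=d_4/2m_R$ in the slepton frame.

Let $k$ and $q$ be the inner and outer momenta divided by $E$ and $f$, and let $u=P/m_2$. The slepton four-velocity is $u/r+hk$. The mass shell conditions become $u^2=1$ and, for each half,
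$$u\cdot k=1,\qquad u\cdot q=r-\tfrac12(r^2-1)\,k\cdot q . \tag{8}$$
The polynomial $\det S$ has lower degree than $F_\theta$, so the resultant argument of Sec. 2 gives $\det S\neq0$ with probability one. The four equations (8) then fix $u$, and $F_\theta=m_2^2(1-u^2)\det S$.

Let $z$ be the cosine of the angle between the two leptons in the slepton frame. Then $k\cdot q=(1-z)/r$, and in the $\tilde\chi_2^0$ frame
$$k=(1,\mathbf n_\parallel),\qquad q=\left(g+hz,\ (gz+h)\,\mathbf n_\parallel+\sqrt{1-z^2}\,\mathbf n_\perp\right).$$

Now vary $\delta k=-\kappa k$, $\delta q=-\varphi q$ and $r$. The mass relation is preserved if and only if $\delta u=(0,\mathbf v)$ for some $\mathbf v$. Eq. (8) gives
$$\delta u\cdot k=\kappa,\qquad \delta u\cdot q=r\varphi+z\,\delta r+h\kappa(1-z).$$
Using $g+h=r$, this means
$$-\mathbf v\cdot\mathbf n_\parallel=\kappa,\qquad -\sqrt{1-z^2}\;\mathbf v\cdot\mathbf n_\perp=r\varphi+z(\delta r-r\kappa).$$

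Each half thus fixes the projection of $\mathbf v$ on its own lepton plane. A solution exists precisely when the two projections agree on the line where the planes meet. In each half, write the direction of this line as $\cos\psi\,\mathbf n_\parallel+\sin\psi\,\mathbf n_\perp$, and put
$$c=\cos\psi,\qquad t=\frac{\sin\psi}{\sqrt{1-z^2}},\qquad y=tz .$$
The linearized mass relation is then
$$A_L-A_R=0,\qquad A=r\varphi\,t+\kappa\,c+(\delta r-r\kappa)\,y . \tag{9}$$

A change $\delta\theta$ of the masses gives $A=a_tt+a_cc+a_yy$, with
$$a_t=r\,\delta\ln f,\qquad a_c=\delta\ln E,\qquad a_y=\delta r-r\,\delta\ln E .$$
We denote the resulting $A_L-A_R$ by $K\cdot\delta\theta$. From the expression for $E$, either half yields the absolute scale:
$$\delta\ln m_2=-\frac{(r^2+1)a_c+2r\,a_y}{r^2-1}. \tag{10}$$
The six coefficients therefore determine $\delta\theta$.

Energy errors shift $\kappa$ and $\varphi$. They give $A_L-A_R$ the variance $\epsilon^2V$, where
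$$V=U_L+U_R,\qquad U=r^2t^2+(c-ry)^2>0 . \tag{11}$$

### 3.2 Convergence of the fit

Fix the true momenta and the $\xi_i$, and let there be $N_b$ background events. At the true spectrum, (5) is at most $N_b/\epsilon+O(1)$. For small $\epsilon$ the minimum therefore has at least $N$ events below the cutoff.

These events satisfy (2) after rescalings of size $O(\sqrt\epsilon)$. Any limit point of the fitted spectrum thus fits at least six events exactly. By Result 1 it is the true spectrum, and for small $\epsilon$ the events below the cutoff are the correctly ordered signal events.

The six functions $t,c,y$ of the two halves are analytic and linearly independent. By (10), $K\cdot\delta\theta$ vanishes only on a null set when $\delta\theta\ne0$. The vectors $K$ of the sample therefore span the parameter space with probability one. The signal $\chi^2$ stays bounded, so $\delta\theta=O(\epsilon)$.

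By (9) and (11), the fit then tends to linear least squares with weights $1/V$. Its covariance is $\epsilon^2(\sum KK^T/V)^{-1}$. Since $|y|\le|t|$, the entries of $KK^T/V$ are bounded, and the law of large numbers gives $\epsilon^2J^{-1}/N$ with
$$J=\left\langle KK^T/V\right\rangle . \tag{12}$$
The average runs over accepted signal events.

### 3.3 Evaluation of the errors

Sleptons decay isotropically. So does the Majorana particle $\tilde\chi_2^0$ at tree level, once its two charge-conjugate modes are summed. For flat acceptance, $z_L$ and $z_R$ are therefore independent and uniform, and the relative orientation of the two halves is uniform. The angles $\psi_L$ and $\psi_R$ are two of its Euler angles, so they too are independent and uniform.

Suppose a weight $W$ satisfies $\langle WK\rangle=a$ for a given vector $a$. The Cauchy–Schwarz inequality, applied to $W\sqrt V$ and $a^TJ^{-1}K/\sqrt V$, gives
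$$a^TJ^{-1}a\le\langle VW^2\rangle . \tag{13}$$

With $w=(1-z_L^2)(1-z_R^2)$, the six functions $t,c,y$ are orthogonal under $\langle w\,\cdot\,\rangle$. Their squared norms are $1/3$, $2/9$ and $1/9$. Up to a sign for the $R$ half, the weights
$$W_t=3wt,\qquad W_c=\tfrac92wc,\qquad W_y=9wy$$
thus extract $a_t$, $a_c$ and $a_y$.

Let $[Q]=\langle(1-z^2)^2Q\rangle$ within one half. The required moments are elementary:

| $Q$ | $1$ | $t^2$ | $c^2$ | $y^2$ | $t^4$ | $t^2y^2$ | $y^4$ | $c^2t^2$ | $c^2y^2$ | $c^4$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $[Q]$ | 8/15 | 1/3 | 4/15 | 1/15 | 3/8 | 1/8 | 3/40 | 1/12 | 1/60 | 1/5 |

They give
$$[U]=\frac{6r^2+4}{15},\quad [t^2U]=\frac{r^2}2+\frac1{12},\quad [c^2U]=\frac{r^2}{10}+\frac15,\quad [y^2U]=\frac{r^2}5+\frac1{60},\quad [cyU]=-\frac r{30}.$$
With primes denoting the other half, $\langle w^2QV\rangle=\frac8{15}[QU]+[Q][U']$. Hence
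$$\begin{aligned}
\langle VW_t^2\rangle&=\tfrac65(2r^2+r'^2+1), &\qquad \langle VW_c^2\rangle&=\tfrac9{25}(3r^2+6r'^2+10),\\
\langle VW_y^2\rangle&=\tfrac{54}{25}(4r^2+r'^2+1), & \langle VW_cW_y\rangle&=-\tfrac{18}{25}r .
\end{aligned} \tag{14}$$
The other products within a half vanish by parity in $z$ or $\psi$. Products between the halves vanish under $\psi_L\to\psi_L+\pi$.

Inserting (14) into (10) gives the variance $v(r^2,r'^2)$ of (6). The two halves give uncorrelated estimates, and their weighted mean has variance $B_2^2$.

Finally, $m_R^2=m_2^2-2m_2E_R$, $m_1^2=m_R^2-2m_Rf_R$ and (4) imply
$$\delta\ln m_R=\frac{(1+X_R)\,\delta\ln m_2-(1-X_R)\,\delta\ln E_R}{2X_R},$$
$$\delta\ln m_1=\frac{(1+x)\,\delta\ln m_R-(1-x)\,\delta\ln f_R}{2x},\qquad -\delta\ln\sigma_{\tilde B}=(2-\zeta)\,\delta\ln m_R+\zeta\,\delta\ln f_R .$$
The triangle inequality applied to the first relation gives $B_R$. The weight for $\delta\ln f_R$ has variance $B_f^2$ and is uncorrelated with all the others. With (13) this proves (7), and completes the proof of Result 2.

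### 3.4 Large samples at fixed resolution

At fixed $\epsilon$, a large sample contains misassigned events. This costs no information at leading order. Let a fraction $p$ of the events be signal, with an angular distribution independent of $\theta$, and let the rest have a fixed density. The Fisher information $I_\epsilon$ per smeared, unordered event then satisfies
$$\liminf_{\epsilon\to0}\ \epsilon^2\,a^TI_\epsilon a\ \ge\ p\,a^TJa\qquad\text{for every }a. \tag{15}$$

To see this, put $D=F_\theta/n_F$ at the true $\theta$, where $n_F$ is the length of the gradient of $F_\theta$ with respect to the logarithms of the four lepton energies. Consider
$$T=\sum_{\rm orderings}H(s)\,\Psi(D(s)/\epsilon).$$
Here $H$ and $\Psi$ are smooth and compactly supported, and $H$ is supported where $n_F>0$.

By Result 1, the terms from wrong orderings and background vanish for small $\epsilon$. For the correct ordering, $D/\epsilon$ tends to a standard Gaussian $\xi$ independent of the angles. By (9), shifting the generating masses along $a$ changes $D$ at the rate $\rho=\pm K\cdot a/\sqrt V$. Dominated convergence gives
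$$\langle T^2\rangle\to p\langle H^2\rangle\langle\Psi(\xi)^2\rangle,\qquad \epsilon\,a\cdot\partial_\theta\langle T\rangle\to p\langle H\rho\rangle\langle\Psi'(\xi)\rangle .$$
The Cramér–Rao inequality gives $a^TI_\epsilon a\ge(a\cdot\partial_\theta\langle T\rangle)^2/\langle T^2\rangle$. Letting $H\to\rho$ in mean square and $\Psi(\xi)\to\xi$ yields (15).

## 4 A case study with $|\mu|\sim M_2$

### 4.1 Masses and annihilation cross section

The benchmark of [1] has
$$(m_4,m_L,m_2,m_R,m_1)=(273.08,\ 206.09,\ 155.13,\ 139.3,\ 93.18)\ {\rm GeV}.$$
Table 1 of [1] prints $m_4=273.8$ GeV. The trace of the mass matrix and the edges in its Table 3 both require 273.08 GeV.

We read the slepton branching ratios in Table 2 of [1] as per flavor and sum over $e$ and $\mu$. A $\tilde q_L$ then yields the chain (1) with probability
$$0.138\times0.11\times0.382\times0.472=0.27\% .$$
At SPS1a, whose squarks and gluino are 3–5% lighter, the cross sections of [4] give 23 pb of directly produced $\tilde q_L$, before counting gluino decays. Taking 20 pb gives about 5500 chains per 100 fb$^{-1}$. The samples $N=1000$ and $3000$ thus correspond to an 18% acceptance at 100 and 300 fb$^{-1}$.

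Here $X_L=1.765$, $X_R=0.8063$, $x=0.4474$ and $\zeta=0.120$. Eq. (6) gives $v(X_L,X_R)\simeq302$ and $v(X_R,X_L)\simeq1720$, and $B_f=2.55$. Table 1 shows the resulting bounds.

| Quantity | Bound in units of $\epsilon/\sqrt N$ | $N=1000$ | $N=3000$ | End point fit [1] |
|---|---|---|---|---|
| $m_{\tilde\chi_2^0}$ | 16.1 | 1.0% | 0.6% | 3.9% |
| $m_{\tilde\ell_R}$ | 18.3 | 1.2% | 0.7% | 4.4% |
| $m_{\tilde\chi_1^0}$ | 29.7 | 1.9% | 1.1% | 6.9% |
| $\sigma_{\tilde B}$ | 34.5 | 2.2% | 1.3% | 8.2% |

*Table 1: Relative errors from (7) for $\epsilon=2\%$. The last column is half the spread between the two extreme $\Delta\chi^2\le1$ solutions in Tables 4 and 5 of [1].*

For $N=3000$ the error on the LSP mass is 1.0 GeV. A common error on the lepton energy scale is not amplified by the factors in Table 1. Eq. (2) is homogeneous, so such an error simply rescales all five masses.

### 4.2 The higgsino component

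The chain (1) supplies three neutralino masses. We now show that one further number is enough to describe the neutralino mass matrix. As in [1], we work at tree level with real parameters. Other analytic inversions are given in [11], and branching ratios were used to distinguish parameter orderings in [1,12].

Put $m_Y=m_W\tan\theta_W$ and $\nu=\mu\sin2\beta$. The characteristic polynomial is
$$\mathcal P(\lambda)=(\lambda-M_1)(\lambda-M_2)(\lambda^2-\mu^2)-(\lambda+\nu)\left[m_W^2(\lambda-M_1)+m_Y^2(\lambda-M_2)\right].$$
We take the three measured eigenvalues positive, as at the benchmark. Other cases follow from $m_j\to-m_j$.

Let $\Sigma=m_1+m_2+m_4$ and $\Pi(\lambda)=(\lambda-m_1)(\lambda-m_2)(\lambda-m_4)$. The remaining eigenvalue is $m_3=M_1+M_2-\Sigma$, so $\mathcal P(\lambda)=\Pi(\lambda)(\lambda-m_3)$. Evaluating both forms at $\lambda=M_1$ and $\lambda=M_2$ gives
$$\begin{aligned}
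m_Y^2(M_1+\nu)(M_2-M_1)&=\Pi(M_1)(\Sigma-M_2),\\
m_W^2(M_2+\nu)(M_2-M_1)&=-\Pi(M_2)(\Sigma-M_1).
\end{aligned} \tag{16}$$
Eliminating $\nu$, we find that the gaugino masses lie on the quartic curve
$$(M_2-M_1)^2+\frac{\Pi(M_1)(\Sigma-M_2)}{m_Y^2}+\frac{\Pi(M_2)(\Sigma-M_1)}{m_W^2}=0 . \tag{17}$$

At a point of this curve with $M_1\neq M_2$, (16) gives $\nu$, and $2\mu^2=\sum_jm_j^2-M_1^2-M_2^2-2m_Z^2$. The bino and wino components $Z_{j1}$ and $Z_{j2}$ of $\tilde\chi_j^0$ follow from $Z_{j1}^2=\partial m_j/\partial M_1$ and the two gaugino rows of the eigenvalue equation:
$$Z_{j1}^2=\frac{m_Y^2(m_j-M_2)(m_j+\nu)}{(m_j-M_1)\,\mathcal P'(m_j)},\qquad \frac{Z_{j2}}{Z_{j1}}=-\cot\theta_W\,\frac{m_j-M_1}{m_j-M_2}.$$

To locate the point on the curve, compare the dilepton chains $\tilde\chi_4^0\to\tilde\ell_R\to\tilde\chi_1^0$ and $\tilde\chi_4^0\to\tilde\ell_L\to\tilde\chi_1^0$. The five measured masses fix both $m_{\ell\ell}$ shapes, so only the normalizations need to be fitted. The production rate and total width of $\tilde\chi_4^0$ cancel in the ratio of rates. With $L_j=Z_{j2}+\tan\theta_WZ_{j1}$, the standard two-body widths give
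$$\mathcal R=\frac{4\tan^2\theta_WZ_{41}^2\,(m_4^2-m_R^2)^2}{L_4^2\,(m_4^2-m_L^2)^2}\;\frac{\sum_jL_j^2(m_L^2-m_j^2)^2+2U_{11}^2(m_L^2-m_{\tilde\chi_1^+}^2)^2}{L_1^2(m_L^2-m_1^2)^2}. \tag{18}$$
The sum runs over open channels, and
$$U_{11}^2=\frac{m_{\tilde\chi_2^+}^2-M_2^2-2m_W^2\sin^2\beta}{m_{\tilde\chi_2^+}^2-m_{\tilde\chi_1^+}^2}.$$
No stau, squark or Higgs boson mass appears. By contrast, the ratio proposed in [1] is uncertain by about a factor of two unless the stau sector is measured first.

| $M_2$ | $M_1$ | $\mu$ | $\tan\beta$ | Bino fraction | Higgsino fraction | $\mathcal R$ |
|---|---|---|---|---|---|---|
| 200 | 102.0 | 210.2 | 12.1 | 0.85 | 0.13 | 1.28 |
| 208.75 (input) | 103.9 | 199.8 | 10.0 | 0.82 | 0.16 | 1.00 |
| 220 | 104.6 | 187.2 | 13.9 | 0.80 | 0.18 | 0.56 |

*Table 2: Three points on the curve (17), for exact benchmark masses (in GeV). We use $m_W=79.95$ GeV and $\sin^2\theta_W=0.232$, which reproduce the spectrum of [1].*

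As a check, the branching ratios tabulated in [1] give $\mathcal R=1.1/(5.5\times0.198)=1.01$. Across Table 2, $\mathcal R$ changes by more than a factor of two while the higgsino fraction moves by about $\pm0.03$. A rough measurement of $\mathcal R$ would therefore already be informative. We have not estimated its experimental error, nor shown that it selects a single point on the entire curve.

## 5 Discussion

We have shown that the four leptons of the chain (1) determine the absolute masses uniquely, without jets or missing energy, and have bounded the errors in closed form. At the benchmark of [1] the bounds are about four times smaller than the end point errors for 1000 events, and six times smaller for 3000. Where (4) applies, the error on $\sigma_{\tilde B}$ is the error on $\Omega$. For a mixed LSP the composition and the stau sector also matter. Sec. 4.2 addresses the former, but we do not quote a total error on $\Omega$ for that case.

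The numbers in Table 1 are of leading order in $\epsilon$. At finite resolution, wrong orderings and background will enlarge them by an amount we have not computed. Higher-order bias must also be corrected in large samples. Lepton cuts change the average in (12), which can be evaluated on the accepted events themselves.

We have also neglected photon radiation and finite widths. The $\tilde\chi_4^0$ width enters only through $f_L$, so it acts as extra smearing of $\ell_1$, by 1.7% per GeV of mass shift. The errors of 3–4 GeV and 2.8 GeV in [4,5] include detector effects and refer to a different point. Their comparison with our 1.0 GeV is therefore only indicative.

Finally, the method needs the mass ordering in (1) and a sizable $\tilde\chi_4^0$ yield. It is most useful for $|\mu|\sim M_2$, and loses rate quickly for $|\mu|\gg M_2$. The benchmark of [1], like SPS1a, has since been excluded, and we use it only to allow a direct comparison. Results 1 and 2 hold for every spectrum with this ordering, however $\tilde\chi_4^0$ is produced.
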